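\documentclass[11pt]{article}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vp}{\mathrm{VP}}
\newcommand{\vnp}{\mathrm{VNP}}
\newcommand{\vpbar}{\overline{\vp}}
\newcommand{\svp}{\textrm{Stable-}\vp}
\newcommand{\nvp}{\textrm{Newton-}\vp}
\newcommand{\modp}{\mathrm{Mod}_p\mathrm{P}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Multi-parameter boundaries of VP and VNP}
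\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is not known whether $\vpbar$, the closure of $\vp$, is contained in $\vnp$.
Grochow, Mulmuley and Qiao proved that a limit of $\vnp$ polynomials stays in
$\vnp$ if it is taken along a curve whose coefficients are generated by a small
circuit.

Over every algebraically closed field of positive characteristic, we extend
this from one parameter to any constant number of parameters, with no
assumption on the curve. The whole Zariski closure of a succinctly described
$k$-parameter family of $\vnp$ polynomials lies in $\vnp$, even if the degree
in the parameters is exponential. We may also allow polynomially many further
parameters, each of them an arbitrary root of a succinct equation in the
earlier ones. The case of polynomially many free parameters, which is all of
$\vpbar$, remains open.

In every characteristic, we also show that the stable and Newton degenerations
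of $\vp$ coincide up to linear projections.
\end{abstract}

\section{Introduction}

Geometric complexity theory seeks lower bounds against $\vpbar$, the class of
families of polynomial degree that are limits of small arithmetic circuits. It
is open whether such limits are even in $\vnp$; see the survey \cite{DL}. Every
limit can be reached along an arc $t\mapsto\xi(t)$ in the space of circuits.
But the known bounds on the order of approximation are exponential
\cite{LL,Bur04}, so exponentially many coefficients of $\xi(t)$ may matter.
Throughout, the base field $\F$ is algebraically closed.

Earlier results deal with this difficulty by assuming that the arc has a small
description. Grochow, Mulmuley and Qiao \cite{GMQ} define the classes $\vp^*$
and $\vnp^*$ by requiring a small circuit that outputs the coefficients of the
arc. Their main theorem states that
\[
\textrm{Stable-}\vnp=\textrm{Newton-}\vnp=\vnp^*=\vnp,\qquad
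\svp\subseteq\nvp\subseteq\vp^*\subseteq\vnp .
\]
Bhargav, Dwivedi and Saxena \cite{BDS} require instead that the arc be computed
from $t$ by a small circuit. They show that this \emph{presentable} border of
$\vnp$ equals $\vnp$ over finite fields. For unrestricted arcs, the decision
problem of approximate polynomial satisfiability was recently placed in the
counting hierarchy \cite{BSTW,AHPS}, following \cite{AGS}. This does not yield
a containment in $\vnp$.

In this article we prove containments in $\vnp$ for arcs that come with no
description.

\subsection{Degenerations with several parameters}

Call a polynomial \emph{explicit} if it is a Boolean sum of a circuit of
polynomial size, with no restriction on the degree. These are the members of
Malod's class $\vnp_{\mathrm{nb}}$ \cite{Mal}. Take $g$ from a class $\cC$, and
substitute for its variables affine forms whose coefficients are quotients of
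explicit polynomials in $k$ parameters. As the parameters vary, we get a set of
polynomials. The class $\cC^{(k)}$ consists of all points in the Zariski
closures of such sets; formal definitions are in Section~\ref{sdef}. One has
$\vp^*\subseteq\vp^{(1)}$, and with polynomially many parameters one obtains
all of $\vpbar$.

\begin{theorem}\label{t1}
Suppose $\F$ has positive characteristic. For every constant $k\ge1$:

\noindent (a) $\vnp^{(k)}=\vnp$, and

\noindent (b) $\vp^*\subseteq\vp^{(1)}\subseteq\dots\subseteq\vp^{(k)}\subseteq\vnp$.
\end{theorem}

With one parameter, the parameter line is itself the arc. With two or more, a
point of the closure may be reachable only along an arc that follows a singular
curve to exponentially high order, and the proof has to find such an arc.

We deduce Theorem~\ref{t1} from a more general result. A \emph{root program} is
a circuit of polynomial size that operates on algebraic functions of $t$. Each
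gate may return any root of an explicit univariate polynomial whose
coefficients depend on the earlier gates.

\begin{theorem}\label{t2}
Suppose $\F$ has positive characteristic, and let $k$ be a constant. Let
$G(x,y)$ be explicit, and let $f$ be p-bounded. Suppose that
$f(x)=\lim_{t\to0}G(x,\eta(t))$, where the tuple $\eta(t)$ is produced by a
root program from $k$ arbitrary Laurent polynomials of exponential degree. Then
$f\in\vnp$.
\end{theorem}

The arcs of \cite{GMQ} and \cite{BDS} correspond to the case where $k=0$ and
every gate solves an equation of degree one.

\subsection{On $\svp$ vs.\ $\nvp$}

Our second result says that the first inclusion in the chain of \cite{GMQ} is
an equality, up to projections.

\begin{theorem}\label{t3}
In every characteristic, $\nvp$ is the class of linear projections of families
in $\svp$. In particular, $\vp=\svp$ if and only if $\vp=\nvp$.
\end{theorem}

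These two equalities are posed as separate questions in \cite{GMQ}. The proof
also gives the exponential lower bound on the degree of Kempf's one-parameter
subgroup that is asked for there.

\subsection{On $\vp^{(k)}$ vs.\ $\vpbar$}

The proof of Theorem~\ref{t2} has three parts. First, a root of a polynomial of
exponential degree can be approximated by polynomially many rational
operations, $p$-th roots, and Artin--Schreier equations $z^p-z=g$. This holds
however closely the roots cluster. Second, a tower of Artin--Schreier equations
has exponentially many branches, but the Cartier operator isolates one of them,
and a trace then recovers the limit. Third, one arbitrary input can be traded
for polynomially many root gates. As a disc shrinks around that input, the
relevant component of the tower splits at most once per level, and a single
root of a suitable trace takes us past the next splitting.

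We do not prove that $\vpbar\subseteq\vnp$. Removing an input costs a
polynomial blow-up, so the exponent of the final bound grows with $k$. Also,
Theorems~\ref{t1} and~\ref{t2} say nothing in characteristic zero, where we
have no substitute for Lemma~\ref{lexp} below.

\subsection{Organization}

Section~\ref{sprelim} collects the tools, and Section~\ref{sdef} defines the
degenerations. Theorems~\ref{t1} and~\ref{t2} are proved in
Section~\ref{smain}, and Theorem~\ref{t3} in Section~\ref{sstable}.

\section{Preliminaries}\label{sprelim}

All objects come in families indexed by $n$, and we drop the index. A family is
\emph{p-bounded} if its degree and number of variables are $\poly(n)$. A list
has $\poly(n)$ members, and bounds on its members are uniform. A number is
\emph{moderate} if its absolute value is at most $2^{\poly(n)}$. Until
Section~\ref{sstable}, the characteristic of $\F$ is $p>0$.

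\subsection{Explicit polynomials}

A list of polynomials $g_i$ over $\F$ is \emph{explicit} if
$g_i(y)=\sum_{e\in\{0,1\}^s}\Gamma_i(y,e)$, where $s$ and the circuit sizes of
the $\Gamma_i$ are $\poly(n)$. The degrees are then moderate. We write
$g^{[Q]}$ for $g$ with its coefficients raised to the power $Q$. The ideas in
the next lemma are known; see \cite{Mal,BDS}.

\begin{lemma}\label{lexp}
A p-bounded explicit family is in $\vnp$. Moreover, the following operations
take explicit lists to explicit lists.
\begin{enumerate}
\item Composition by a circuit of polynomial size whose gates are constants,
$+$, $\times$, and members of the list.
\item Relabelling of monomials. The new polynomial has moderate degree, and its
coefficient at the exponent $\beta$ is the old coefficient at $\pi(\beta)$, or
zero if $\pi(\beta)$ is undefined. Here $\pi$ is a partial map with a Boolean
circuit of polynomial size.
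\item Passing from $g$ to $g^{[Q]}$ or $g^{[1/Q]}$, for a moderate power $Q$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (3), change the constants of the circuit. For the rest, replace the
constants by new variables, so that we work over $\F_p$. Call a function
\emph{easy} if it has Boolean circuits of polynomial size with a $\modp$
oracle. We use $\modp^{\modp}=\modp$ \cite{BG}. It implies that a Boolean sum
of an easy $\F_p$-valued function is easy, and that such a function is the
reduction modulo $p$ of a function in $\#\mathrm P/\poly$.

Let $g\in\F_p[y_1,\dots,y_m]$ have moderate degree, and let $Q>\deg g+1$ be any
moderate power of $p$. The following are equivalent: (i) $g$ is explicit;
(ii) its evaluation on $\F_Q^m$ is easy; (iii) its coefficient function is easy.
Summation gives (i)$\Rightarrow$(ii). It also gives (ii)$\Rightarrow$(iii),
since the coefficient of $y^\beta$ is
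$(-1)^m\sum_{b\in(\F_Q^*)^m}g(b)b^{-\beta}$. Under (iii), Valiant's criterion
\cite[Prop.~2.20]{Bur00} shows that $g$ arises from a multilinear $\vnp$
polynomial by the substitution $y_{ij}=y_i^{2^j}$. This gives (i).

Now (1) follows from (ii), and (2) from (iii). For the first assertion, discard
the monomials whose degree in the original variables exceeds that of the
family, as they cancel anyway. In the substitution above, the original
variables then have polynomially bounded exponents, and the powers of the
constants are constants.
\end{proof}

Thus coefficients, truncations, homogenizations and Hasse derivatives of
explicit polynomials are explicit. The $j$-th Hasse derivative $P_j(Y)$ is the
coefficient of $Z^j$ in $P(Y+Z)$. Laurent polynomials are handled by clearing a
monomial denominator. We apply the lemma only a constant number of times in
succession, but a single application of (1) may have polynomial depth.

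\subsection{Valuations}

Let $\K$ be the completion of an algebraic closure of $\F((t))$, with valuation
$v$ normalized by $v(t)=1$. The valuation of a polynomial is the least
valuation of a coefficient. Fix compatible powers $t^\gamma$, $\gamma\in\Q$.
Every $w\in\K^*$ has a leading monomial $ct^\gamma$, where $c\in\F^*$ and
$v(w-ct^\gamma)>\gamma$. Valuations in an extension of $\F((t))$ of degree $N$
lie in $N^{-1}\Z$.

\begin{fact}\label{fheight}
Let $\alpha_1,\alpha_2,\dots$ be a list in $\K$, where $\alpha_j$ is a root of a
nonzero polynomial $P^{(j)}(t,\alpha_1,\dots,\alpha_{j-1},Y)$ and $P^{(j)}$ has
moderate degree over $\F$. Then the list generates an extension of $\F(t)$ of
moderate degree. A polynomial of moderate degree in $t$ and the $\alpha_j$ has
value zero or a value of moderate valuation.
\end{fact}

This follows from the standard properties of the Weil height $h$ over $\F(t)$
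\cite[Ch.~3]{Lang}. The height of $\alpha_j$ is at most $\deg P^{(j)}$ times the
sum of the heights of the arguments, and
$|v(\alpha)|\le[\F(t,\alpha):\F(t)]\,h(\alpha)$ for $\alpha\ne0$.

\subsection{Artin--Schreier towers}

A \emph{tower} over an $\F$-algebra $R$ is a system of equations
\[
\Phi_j:=z_j^p-z_j-g_j(z_1,\dots,z_{j-1})=0,\qquad 1\le j\le L .
\]
Its coordinate ring is finite \'etale over $R$, with basis $z^\beta$,
$\beta\in\{0,\dots,p-1\}^L$. Define $\F_p$-linear combinations $z^*_\beta$ of
these monomials by
\begin{equation}\label{ekernel}
\prod_j\bigl(1-(z_j-z_j')^{p-1}\bigr)=\sum_\beta z^\beta\,z^*_\beta(z').
\end{equation}
For two points $z,z'$ in the same fiber, \eqref{ekernel} is $1$ if $z=z'$ and
$0$ otherwise. Indeed, the first nonzero difference $z_j-z_j'$ lies in $\F_p$.

Let $D$ bound the degrees of the $\Phi_j$, and give $z_j$ the weight $(2D)^j$.
The trace of a polynomial $w$ down to $R$ is
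\begin{equation}\label{etrace}
\Tr(w)=(-1)^L\,[(z_1\cdots z_L)^{-1}]\;\,
w\prod_j\sum_{i<M}\frac{(z_j+g_j)^i}{z_j^{p(i+1)}},
\end{equation}
where the brackets extract a coefficient and $M$ exceeds the weight of $w$. To
see this, apply Euler's formula
$\sum_{\Phi(z)=0}w(z)/\Phi'(z)=[z^{-1}](w/\Phi)$ to $z_L,\dots,z_1$ in turn.
Terms with $i\ge M$ do not contribute, as $z_j^p$ outweighs every monomial of
$z_j+g_j$. Geometric sums have small circuits, so in an explicit tower the
trace of an explicit polynomial is explicit.

Now let $R$ be the ring of polynomials, or of Laurent polynomials, in $y$ over
$\F$ or $\K$. Let $q$ be a power of $p$. Every function on the tower is
uniquely of the form $w=\sum_{i<q}w_i^qy^i$. Put $C(w)=w_{q-1}$. This map is
additive, and $C(u^qw)=uC(w)$. The map $w\,dy\mapsto C(w)\,dy$ is the iterated
\emph{Cartier operator}. In any dimension, this operator on top forms is
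independent of the coordinates and is compatible with \'etale maps and
completion \cite[\S1.3]{BK}. The functions $y,\Phi_1,\dots,\Phi_L$ have
Jacobian $\pm1$ with respect to $y,z_1,\dots,z_L$. Hence
\begin{equation}\label{ecartier}
C(w)=C_{y,z}\bigl(w\,(\Phi_1\cdots\Phi_L)^{q-1}\bigr)\quad\text{on the tower.}
\end{equation}
Here $C_{y,z}$ keeps the monomials all of whose exponents have the form
$qi+q-1$, replaces each such exponent by $i$, and takes $q$-th roots of the
coefficients. So for moderate $q$, the map $C$ preserves explicitness. If the
data depend explicitly on some elements of $\K$, then $C(w)$ depends explicitly
on their $q$-th roots.

We will select points of a tower one level at a time, as follows.

\begin{lemma}\label{lglue}
Let $e_1,e_2,\dots$ be a list of $\K$-valued functions on a set, some of whose
points are called good. Let $V$ and $1/\theta$ be positive and moderate.
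Suppose that $v(e_j)\ge-V$ everywhere, and $v(e_j-1)\ge\theta$ at good points.
Suppose that at every other point there is a $j$ with $v(e_j)\ge\theta$ and
$v(e_i)\ge0$ for $i<j$. Then for every moderate $M>0$ there is a product
$e=\prod e_j^{Q_j}$, with moderate exponents, such that $v(e-1)\ge M$ at good
points and $v(e)\ge M$ elsewhere.
\end{lemma}

\begin{proof}
Going backwards, let $Q_j$ be the least power of $p$ with
$Q_j\theta\ge M+V\sum_{i>j}Q_i$.
\end{proof}

\section{Degenerations of $\vp$ and $\vnp$}\label{sdef}

\subsection{$k$-parameter degeneration}

Let $g(y_1,\dots,y_l)$ be a family in a class $\cC$. Consider a substitution
\[
y_i=a_{i0}(u)+\sum_{j=1}^m a_{ij}(u)\,x_j,\qquad m=\poly(n),
\]
where the numerators and denominators of the $a_{ij}$ form an explicit list in
$u=(u_1,\dots,u_k)$. Each $u\in\F^k$ at which no denominator vanishes gives a
polynomial $g_u(x)$. A family $f(x)$ is in $\cC^{(k)}$ if it lies in the
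Zariski closure of $\{g_u\}$ for some such data.

If a small circuit outputs the coefficients of a Laurent polynomial, then that
Laurent polynomial is a Boolean sum over its exponents. Hence
$\cC^*\subseteq\cC^{(1)}\subseteq\cC^{(2)}\subseteq\cdots$. If every $a_{ij}$
is a separate parameter, then all arcs are allowed, and from $\vp$ we get
$\vpbar$; cf.\ \cite[\S3.3]{GMQ}.

\subsection{Root programs}

A \emph{root program with $k$ inputs} is a list of gates. Of these, $k$ are
inputs. Some are monomials $ct^\gamma$, where $c\in\F$ and $\gamma$ is a
quotient of moderate integers. Each remaining gate is labelled by a polynomial
$P(w,Y)$, where $w$ stands for the earlier gates, and these labels form an
explicit list.

A \emph{run} assigns values in $\K$ to the gates. An input receives an
arbitrary element of $\F[t^{\pm1}]$ of moderate degree. At a labelled gate,
$P(w,Y)$ must be a nonzero polynomial in $Y$, and the gate receives any one of
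its roots. In particular, a gate can divide, or evaluate an explicit
polynomial. Fact~\ref{fheight} applies to every run.

Fix an explicit $G(x,y_1,\dots,y_m)$ and a polynomial $f(x)$. A program
\emph{succeeds} if, in some run, the values $\eta\in\K^m$ of designated output
gates satisfy $v(G(x,\eta)-f)>0$. This is the meaning of the limit in
Theorem~\ref{t2}. Programs are nonuniform, so we may use a successful run of
one program to design another.

The next two lemmas are standard; cf.\ \cite{LL,GSS} and \cite{HS}.

\begin{lemma}\label{larc}
If $f$ is in the Zariski closure of $\{G(x,b):b\in\F^m\}$, then
$v(G(x,\eta)-f)>0$ for some tuple $\eta$ of Laurent polynomials of moderate degree.
\end{lemma}

\begin{proof}
View $G$ as a map $\F^m\to\F^N$ of degree at most $D$. The closure $\Gamma$ of
its graph in the Segre embedding of $\PP^m\times\PP^N$ is irreducible, of
degree at most $\Delta=(D+1)^m$. It contains a point $\omega$ over $f$, and the
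complement of the graph in $\Gamma$ is a hyperplane section $Z$.

If $\dim\Gamma\ge2$, cut by a hyperplane through $\omega$ that contains no
component of $Z$, and keep a component through $\omega$. It is not contained in
$Z$. Repeating this, we get a curve through $\omega$, not contained in $Z$, of
degree at most $\Delta$. Expand the $y_i$ in a local parameter $t$ at a point
over $\omega$ of its normalization. They have poles of order at most $\Delta$,
so we may discard their terms beyond $t^{D\Delta}$.
\end{proof}

\begin{lemma}\label{lhit}
There are points $u_1,\dots,u_{m+2}$ over $\F$ such that, for $\eta\in\K^m$, the
conditions $v(G(u_i,\eta)-f(u_i))>0$ imply $v(G(x,\eta)-f)>0$.
\end{lemma}

\begin{proof}
The closure $X$ of $\{\lambda G(x,b):\lambda\in\F,\,b\in\F^m\}$ has dimension at
most $m+1$. Requiring agreement with $f$ at a new generic point lowers the
dimension of a subvariety of $X\setminus\{f\}$. So for generic $u_i$, no other
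member of $X$ agrees with $f$ at all the $u_i$. The same holds with $0$ in place
of $f$. If $\gamma=v(G(x,\eta))$ were negative, the reduction of
$t^{-\gamma}G(x,\eta)$ would be a nonzero member of $X$ vanishing at every
$u_i$. So $\gamma\ge0$, and the reduction of $G(x,\eta)$ must be $f$.
\end{proof}

\section{$\vnp^{(k)}=\vnp$}\label{smain}

A \emph{tower program} is a root program of the following shape. It begins with
its inputs and monomials $w$. It then solves a tower
$z_j^p-z_j=g_j(w,z_1,\dots,z_{j-1})$ with explicit $g_j$. Its outputs are the
$p^s$-th roots of explicit polynomials in $(w,z)$, for some $s=\poly(n)$.

\begin{proof}[Proof of Theorems~\ref{t1} and~\ref{t2}]
Suppose a root program with $k$ inputs succeeds. Apply
Propositions~\ref{ptower} and~\ref{premove} below alternately. After a constant
number of steps, a tower program without inputs succeeds. So $f$ is explicit by
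Proposition~\ref{pzero}, and is in $\vnp$ by Lemma~\ref{lexp}. This proves
Theorem~\ref{t2}.

Let $f\in\vnp^{(k)}$. Clear the denominators in $g_u(x)$, and multiply by one
more parameter. This gives an explicit $G(x,y_1,\dots,y_{k+1})$ to which
Lemma~\ref{larc} applies. So a program consisting of $k+1$ inputs succeeds, and
$f\in\vnp$. The other inclusions in Theorem~\ref{t1} hold by definition.
\end{proof}

\subsection{From roots to towers}

\begin{prop}\label{ptower}
If a root program with $k$ inputs succeeds, then so does a tower program with
$k$ inputs.
\end{prop}

Fix a successful run, and let $D$ bound the degrees of the labels. Let $\xi$ be
the value of a labelled gate, and let $P=\sum_ic_i(Y-\xi)^i$ be its polynomial.
Let $V$ be a moderate integer bounding $|v|$ on all nonzero values of the run
and all nonzero $c_i$, over all gates. An approximation has \emph{precision}
$M$ if its error has valuation at least $M$.

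\begin{lemma}\label{lroot}
Let $M$ be a positive moderate integer. Given the earlier values with precision
$DM+4D(V+1)$, one can compute $\xi$ with precision $M$ by $\poly(n)$ gates, each
of which is a monomial, an explicit polynomial, a division, a $p$-th root, or a
solution of $z^p-z=w$.
\end{lemma}

The first move in the proof takes a Frobenius root of a high power of $P$, as
in the construction of test ideals \cite{BMS}. The second uses Kaplansky's
device of differentiating down to an additive polynomial \cite{Kap}.

\begin{proof}
Put $\gamma(r)=\min_i(v(c_i)+ir)$, and let $\kappa(r)$ be the largest index
attaining the minimum. This is the number of roots $\alpha$ with
$v(\alpha-\xi)\ge r$. It is nonincreasing, it lies in $[1,D]$, and it is the
slope of $\gamma$ to the left of $r$. Let $\tilde P=\sum\tilde c_i(Y-\xi)^i$ be
obtained from the approximate values. The assumed precision gives
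$v(\tilde c_i-c_i)+ir\ge\gamma(r)+1$ on $[-V-1,M]$. So $\tilde P$ has the same
$\gamma$ and $\kappa$ there.

Choose $O(\log D)$ points $-V-1=b_0<b_1<\dots<b_l=M$, the inner ones being
breaks of $\gamma$, such that $\kappa$ varies by a factor of at most $5/4$ on
each $(b_i,b_{i+1}]$. The run and the monomials $t^{b_i},t^{\gamma(b_i)}$
generate an extension of $\F((t))$ of moderate degree $N_0$. Put
$\eps=1/(2DN_0)$. We maintain an approximation $a$ of $\xi$, and write
$r=v(a-\xi)$. Initially $a=0$, so $r\ge b_0+\eps$.

\smallskip\noindent\emph{Moving between two breaks.}
Suppose $b_i+\eps\le r<b_{i+1}-\eps$. Put
$s=\min(r-b_i-\eps/2,\ b_{i+1}-r)$. Let $q$ be the least power of $p$ with
$q\ge4D$. Put $\nu=\lfloor(2q-1)/\kappa(r)\rfloor$ and $N=\nu\kappa(r)$, so that
$7q/4\le N<2q$. Write $Q=\tilde P^\nu=\sum_jd_j(Y-\xi)^j$, and use its Hasse
derivatives to define
\[
a'=a-\bigl(Q_{N-q}(a)/Q_N(a)\bigr)^{1/q}.
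\]
We claim that $v(a'-\xi)\ge r+s/4$. As $N$ is the largest index minimizing
$v(d_j)+jr$, we have $v(Q_N(a))=\nu\gamma(r)-Nr$. Moreover,
\[
(a'-\xi)^q\,Q_N(a)=\sum_j\left(\binom jN-\binom j{N-q}\right)d_j\,(a-\xi)^{j-N+q}.
\]
By Lucas' theorem, the terms with $q\le j<N+q$ vanish. For $j<q$,
\[
v(d_j)+jr\ge\nu\gamma(r+s)-js\ge\nu\gamma(r)+(4N/5-q)s\ge\nu\gamma(r)+qs/4 .
\]
For $j\ge N+q$,
\[
v(d_j)+jr\ge\nu\gamma(r-s)+js\ge\nu\gamma(r)+(q-N/4)s\ge\nu\gamma(r)+qs/4 .
\]
The claim follows. So each move either multiplies $r-b_i-\eps/2$ by at least
$5/4$, or multiplies $b_{i+1}-r$ by at most $3/4$. After
$O(\log((M+V)/\eps))$ moves, $r\ge b_{i+1}-\eps$.

\smallskip\noindent\emph{Crossing a break.}
Suppose $r\ge b-\eps$, where $b=b_{i+1}$. Write
\[
t^{-\gamma(b)}\tilde P(\xi+t^bY)=\bar P(Y)+R(Y),\qquad \bar P\in\F[Y],\quad v(R)\ge1/N_0 .
\]
Since $c_0=0$, the polynomial $\bar P$ is not constant. Let $\bar P_j$, $j\ge0$,
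be a nonconstant Hasse derivative of least degree. Its own derivatives of
positive order are constant. Hence $\bar P_j=A+c$, with $A$ additive and
$c\in\F$. For $U=t^{-b}(a-\xi)$ we have
\[
w:=t^{jb-\gamma(b)}\tilde P_j(a)=A(U)+c+R_j(U),\qquad v(R_j(U))\ge1/N_0-D\eps=D\eps .
\]
Over $\F$, the polynomial $A$ is a composite of scalings and at most $\log_pD$
maps $Y^p$ and $Y^p-Y$ \cite{Ore}. So we can solve $A(Z)=w$. Then
$v(A(U-Z)+c)\ge D\eps$, and therefore $v(U-Z-c')\ge\eps$ for some root
$c'\in\F$ of $A+c$. The point $a'=a-t^b(Z+c')$ has $v(a'-\xi)\ge b+\eps$.

Alternating the two kinds of move, we reach precision $M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ptower}]
Success is preserved if the outputs are approximated with sufficiently large
moderate precision. Apply Lemma~\ref{lroot} to every labelled gate, choosing the
precisions backwards. They remain moderate. The new labels are Hasse
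derivatives of powers of the old ones, so they form an explicit list.

Next we remove the divisions. Apply Fact~\ref{fheight} to the new run. If $w$
is a divisor with leading monomial $\mathfrak m$, then
$v(1-w/\mathfrak m)\ge1/N_1$ for a moderate $N_1$. Replace $1/w$ by
$\mathfrak m^{-1}\sum_{i<J}(1-w/\mathfrak m)^i$. The error made here has
valuation at least $J/N_1-v(w)$. Each gate turns a large precision $M$ into a
precision of at least $M/p-V_1$, with $V_1$ moderate and independent of $J$. At
an Artin--Schreier gate, we choose the root close to the old one. So a large
moderate $J$ preserves success.

Finally, replace the value $w_j$ of the $j$-th gate by $w_j^{p^j}$. Polynomial
gates and Artin--Schreier gates keep their type, after inserting powers of
their arguments. A gate $w_j=w_i^{1/p}$ becomes the polynomial gate
$(w_i^{p^i})^{p^{j-1-i}}$. Substitute the polynomial gates into the
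Artin--Schreier equations, using Lemma~\ref{lexp}(1), and recover the outputs
by taking roots at the end.
\end{proof}

\subsection{Towers without inputs}

\begin{prop}\label{pzero}
If a tower program without inputs succeeds, then $f$ is explicit.
\end{prop}

\begin{proof}
Replace $t$ by a root of moderate order, and rescale $v$. We then have an
explicit tower over $\F[t^{\pm1}]$. Let $\zeta\in\K^L$ be its successful
solution. Let $V$ be a moderate integer with $v(z^\beta)\ge-V$ at all solutions.
Call a solution \emph{good} if it is conjugate to $\zeta$ over $\F((t))$.

Put $E_j=\F((t))(\zeta_1,\dots,\zeta_j)$, and say that level $j$ \emph{splits}
if $E_j=E_{j-1}$. For such a level, the points
$\zeta^{(c)}=(\zeta_1,\dots,\zeta_{j-1},\zeta_j+c)$, $c\in\F_p$, are pairwise
nonconjugate. A solution that is not good begins with a conjugate of
$\zeta^{(c)}$, for some split level and some $c\ne0$.

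Fix a split level $j$, and write $E_j=\F((\tau))$. For
$w\in\F[t^{\pm1},z_1,\dots,z_j]$, let $R_c(w)$ be the residue of
$w(\zeta^{(c)})\,dt$. Residues commute with traces \cite[Ch.~II]{Ser}, so
$R_c(w)$ is the coefficient of $t^{-1}$ in
$T_c(w):=\Tr_{E_j/\F((t))}w(\zeta^{(c)})$. For scalars $\lambda_c\in\F$,
identity \eqref{ekernel} gives
\[
\sum_\beta z_\beta^*(\zeta^{(c')})\sum_c\lambda_cT_c(z^\beta)=\lambda_{c'} .
\]
If $\lambda_{c'}\neq0$, one of the inner sums has order between $-V$ and $V$.
So the $R_c$ are linearly independent on the span of the monomials $t^iz^\beta$
with $|i|\le V+1$. Hence some combination $w_j$ of $p$ such monomials has
$R_0(w_j)=1$ and $R_c(w_j)=0$ for $c\neq0$.

Take a moderate power $q>p^L(2V+1)$ of $p$. It exceeds the pole orders in
$\tau$ of the forms $w_j(\zeta^{(c)})\,dt$. Computing in the coordinate $\tau$,
we see that $C(w_j)\,dt$ has a simple pole at $\zeta^{(0)}$, and is regular at
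the other $\zeta^{(c)}$. So $C(w_j)$ has strictly smaller valuation at
$\zeta^{(0)}$ than at the others. Let $e_j$ be $C(w_j)^{p^L}$ divided by the
leading monomial of its value at $\zeta$. That monomial has an integer
exponent. The $e_j$ satisfy Lemma~\ref{lglue} with $\theta=p^{-L}$. Let $e$ be
the resulting product, for a large moderate $M$.

The same use of \eqref{ekernel}, at level $L$ and for the point $\zeta$ alone,
gives a scalar multiple $w$ of some $t^iz^\beta$, $|i|\le V+1$, such that
$w(\zeta)\,dt$ has residue $1$. Let $h(t,z)$ be the tuple whose $p^s$-th roots
are the outputs. For a power $Q\ge p^{s+L}(2V+1)$ of $p$, put
$\hat G=G^{[Q]}(x,h^{Q/p^s})$. Success implies $v(\hat G-f^{[Q]})\ge2V+1$ at the
good solutions. Therefore
\[
f^{[Q]}=[t^{-1}]\ \Tr(e\,w\,\hat G).
\]
The right side is explicit by \eqref{etrace}, \eqref{ecartier} and
Lemma~\ref{lexp}. Hence so is $f$.
\end{proof}

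\subsection{Removing an input}

\begin{prop}\label{premove}
If a tower program with $k\ge1$ inputs succeeds, then so does a root program
with $k-1$ inputs.
\end{prop}

Fix a successful run. Let $y$ be the last input and $\xi$ its value. Freeze the
other inputs and the monomials; they will be gates of the new program. We get a
tower over $\K[y]$ with a point $\zeta=(\xi,\zeta_1,\dots,\zeta_L)$. Raise the
expressions in Lemma~\ref{lhit} to the power $p^s$. This gives an explicit list
of polynomials $\varphi_i$ with $v(\varphi_i(\zeta))>0$. It suffices to compute
any point of the tower at which all the $\varphi_i$ have positive valuation.

Let $D$ bound the total degrees of the $\Phi_j$ and $\varphi_i$. Let $E$ be
generated over $\F((t))$ by the frozen values and $\zeta$. Its degree $N$ is
moderate. Fix a moderate integer $r_0\le v(\xi)-1$. Choose a moderate $V\ge1$
such that the frozen values, $y$, the $z^\beta$ and the $\varphi_i$ have
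valuation at least $-V$ at all points of the tower with $v(y-\xi)\ge r_0$.

For rational $r\ge r_0$, let $A_r$ be the ring of power series
$\sum c_h(y-\xi)^h$ that converge on the disc $v(y-\xi)\ge r$. It is a principal
ideal domain, with Gauss valuation $v_r=\min_h(v(c_h)+hr)$. The \'etale algebra
$A_r[z_1,\dots,z_j]/(\Phi_1,\dots,\Phi_j)$ is a product of normal domains. Let
$B_r^j$ be the factor on which $\zeta$ lies. Either $B_r^j=B_r^{j-1}$, and we
say that level $j$ \emph{splits}, or $B_r^j=B_r^{j-1}[z_j]/(\Phi_j)$. A level
that splits at $r$ splits at all larger $r$. Put $B_r=B_r^L$, and let $d(r)$ be
its rank over $A_r$. Thus $d(r)$ is nonincreasing and takes at most $L+1$
values.

The next lemma is the version for a disc of a familiar property of $p$-covers
of the affine line; cf.\ \cite{Katz}.

\begin{lemma}\label{lunique}
The valuation $v_r$ extends uniquely to the fraction field of $B_r$.
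Consequently $v_r(w)=v_r(\Nm\,w)/d(r)$, where $\Nm$ is the norm to $A_r$, and
$v(w(\omega))\ge v_r(w)$ for all $w\in B_r$ and all points $\omega$ of $B_r$.
\end{lemma}

\begin{proof}
The Galois closure is \'etale over $A_r$, and its group is a $p$-group. If the
extension is not unique, the decomposition group of $v_r$ is proper, so it lies
in a normal subgroup of index $p$. This gives a connected cover $z^p-z=g$, with
$g\in A_r$, such that $g=h^p-h$ for some $h$ in the completed fraction field of
$A_r$.

Put $Y=t^{-r}(y-\xi)$. Without changing the cover, we may delete the constant
term of $g$ and its terms of positive valuation, and replace $cY^{pi}$ by
$c^{1/p}Y^i$. So we may assume that $v_r(g)\le0$ and that all exponents in $g$
are prime to $p$. The reduction of $t^{-v_r(g)}g$ is then a polynomial of degree
prime to $p$. But it equals $\bar h^p$ or $\bar h^p-\bar h$ for some
$\bar h\in\F(Y)$, a contradiction.

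The consequences follow because all roots of the characteristic polynomial of
$w$ have valuation $v_r(w)$.
\end{proof}

A \emph{position of width $\eps$} is a pair $(a,I)$. Here
$I\subseteq[r_0,\infty)$ is an open interval of length $\eps$, with moderate
endpoints, on which $d(r)$ has a constant value $d$. The element $a\in\K$
satisfies $v(a-\xi)\ge\sup I$. So for $r\in I$ the disc can be centered at $a$.
The trace and the norm from $B_r$ to $A_r$ of a polynomial are power series
that do not depend on $r\in I$. Formula \eqref{etrace} sums over the whole
tower, whereas we need the trace over $B_r$ alone.

\begin{lemma}\label{llocal}
Let $(a,I)$ be a position of width $\eps$, with $1/\eps$ moderate. Let
$w=\varphi_i^\nu z^\beta$ with $\nu<2d$, and let $T=\Tr_{B_r/A_r}(w)$. There is
a polynomial $\tilde T(y)$ with $v_r(\tilde T-T)\ge V+2$ for some $r\in I$,
which is explicit in $y$ and in values that a root program computes from $a$
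and the frozen values. All sizes are $\poly(n,\log(1/\eps))$, regardless of how
$a$ was obtained.
\end{lemma}

\begin{proof}
\emph{Choice of a radius.}
Put $Z=p^LD^L(1+pL+LD)$. Choose $\ell$, the reciprocal of a moderate integer,
so that $I$ contains $8d^2L(Z+1)+2$ consecutive multiples of $\ell$. Put
$\sigma=\ell/(8d^2)$ and $\theta=\ell/(4d)$. Let $q$ be the least power of $p$
with $q\ge2V/\sigma$. For a split level $j$, define
\[
H_{h\alpha}=C\bigl((y-a)^hz^\alpha\bigr),\qquad
\mu_j(r)=\min_{h,\alpha}\bigl(v_r(H_{h\alpha})-hr/q\bigr),
\]
where $0\le h<q$ and $\alpha\in\{0,\dots,p-1\}^{j-1}$. Note that $H_{q-1,0}=1$.

By \eqref{ecartier}, $H_{h\alpha}$ has degree at most $1+pL+LD$ in $(y,z)$. At
$y=\infty$, every $z_i$ grows at most like $y^{D^L}$. So on an irreducible
component of the tower, $H_{h\alpha}$ vanishes identically or has at most $Z$
zeros. By Lemma~\ref{lunique}, $\mu_j$ is therefore concave on $I$, with slopes
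in $[-1,Z]$. Its second differences along the multiples of $\ell$ have absolute
values summing to at most $\ell(Z+1)$. Hence there is a multiple $r$ of $\ell$,
with $r\pm\ell\in I$, such that for all split levels
\begin{equation}\label{eflat}
2\mu_j(r)-\mu_j(r-\ell)-\mu_j(r+\ell)\le\sigma .
\end{equation}

\smallskip\noindent\emph{Two functions for each split level.}
Let $u\in B_{r'}^{j-1}$, with $r'\in I$. By \eqref{ekernel},
$u=\sum_\alpha\lambda_\alpha z^\alpha$, where $\lambda_\alpha\in A_{r'}$ is the
trace of $uz_\alpha^*$. Thus $v_{r'}(\lambda_\alpha)\ge v_{r'}(u)-V$. Write
$\lambda_\alpha=\sum_{h<q}\lambda_{h\alpha}^q(y-a)^h$. Then
$C(u)=\sum\lambda_{h\alpha}H_{h\alpha}$, and so
\begin{equation}\label{ebound}
v_{r'}(C(u))\ge\mu_j(r')+(v_{r'}(u)-V)/q .
\end{equation}
Let $(h,\alpha)$ attain the minimum in $\mu_j(r)$. Put
\[
H=H_{h\alpha},\qquad H'=C\bigl((y-a)^hz^\alpha z_j\bigr).
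\]
Let $\tau(r')=v_r(H)+(m/d)(r'-r)$ be a one-sided tangent to the concave function
$r'\mapsto v_{r'}(H)$, where $m$ is an integer. We have
$\mu_j(r')+hr'/q\le v_{r'}(H)\le\tau(r')$, with equality at $r$. So
\eqref{eflat} gives $\mu_j(r')+hr'/q\ge\tau(r')-\sigma$ at $r'=r\pm\ell$. Since
level $j$ splits, \eqref{ebound} applies to $H'$. Therefore
\begin{equation}\label{eH}
v_{r'}(H)\ge\tau(r')-\sigma,\qquad v_{r'}(H')\ge\tau(r')-2\sigma
\qquad(r'=r\pm\ell).
\end{equation}

Using $L$ root gates, compute a point $\omega$ of $B_r$ over $y=a+ct^r$. For
generic $c\in\F^*$, the norm of $H$ attains its Gauss valuation at this $y$, so
$v(H(\omega))=v_r(H)$, for all split levels at once. Let $\lambda$ be the value
of $H^d(y-a)^{-m}$ at $\omega$, and put $\rho=\lambda^{-1}H^{d-1}(y-a)^{-m}$.
Then $v(\lambda)=d\tau(r')-mr'$ for every $r'$. By \eqref{eH}, both $H\rho$ and
$H'\rho$ have $v_{r\pm\ell}\ge-(d+1)\sigma\ge-\theta$.

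\smallskip\noindent\emph{These functions are nearly constant.}
Let $u$ be $H\rho$ or $H'\rho$. By concavity,
$v(u(\omega))\ge v_r(u)\ge-\theta$. So $u_0=u-u(\omega)$ has
$v_{r\pm\ell}(u_0)\ge-\theta$. Unless $u_0=0$, its norm has a zero on the circle
$v(y-a)=r$, so the slope of $r'\mapsto v_{r'}(u_0)$ drops by at least $1/d$ at
$r$. In both cases,
\[
v_r(u_0)\ge-\theta+\ell/(2d)=\theta .
\]

\smallskip\noindent\emph{Selecting the component.}
Above $B_r^{j-1}$, level $j$ consists of $p$ copies of $B_r^j$, given by
$z_j\mapsto z_j+c$ with $c\in\F_p$. This translation fixes $\rho$ and sends $H'$
to $H'+cH$. Also $(H\rho)(\omega)=1$. So over the circle $v(y-a)=r$, the
function $H'\rho-(H'\rho)(\omega)$ equals $c$ with precision $\theta$ on the
$c$-th copy. Put
\[
e_j=1-\bigl(H'\rho-(H'\rho)(\omega)\bigr)^{p-1}.
\]
Consider all points of the tower over the circle, and call those of $B_r$ good.
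Any other point first leaves $B_r^j$ at a split level. We have $m\le Z$, and
$v_r(H)\le|r|$ by comparison with $H_{q-1,0}$. So the $v(e_j)$ have a moderate
lower bound at all these points. Lemma~\ref{lglue} now gives a product $e$ such
that $\Tr(ew)$ equals $T$ with precision $V+2$ at every point of the circle.

Thus $\Tr(ew)$ is a Laurent polynomial in $y-a$ with $v_r(\Tr(ew)-T)\ge V+2$.
Delete its negative powers to get $\tilde T$. By \eqref{etrace} and
\eqref{ecartier}, $\tilde T$ is explicit in $y$, the $q$-th roots of $a$ and of
the frozen values, and the elements $\lambda^{-1}$ and $(H'\rho)(\omega)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{premove}]
Put $R=\max(r_0,(L+1)DV+1)$. For $r\ge R$, the series
$z_j=\zeta_j-\sum_{i\ge0}(g_j-g_j(\zeta))^{p^i}$ solve the tower in $A_r$, with
a loss of precision of at most $DV$ per level. So $v_r(\varphi_i)>0$ for all
$i$ when $r\ge R$.

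Start with $a=0$ and an interval in $(r_0,r_0+1)$ of length $1/(L+1)$ on which
$d(r)$ is constant. Suppose we are at a position $(a,I)$ of width $\eps$. If
$\min_iv_r(\varphi_i)>0$ for some $r\in I$, compute a point of $B_r$ over $a$.
By Lemma~\ref{lunique}, we are done. Otherwise let
\[
b=\sup\{r:\ d(r)=d\ \text{ and }\ \min_iv_r(\varphi_i)\le0\},
\]
so that $\sup I\le b\le R$. We show how to move beyond $b$.

The trace $\Tr_B$ from $B_r$ to $A_r$ of a polynomial is the same series for all
$r\in(\inf I,b)$. By \eqref{ekernel},
$\sum_\beta z_\beta^*(\zeta)\,\Tr_B(z^\beta)(\xi)=1$. Fix $\beta$ with
$v(\Tr_B(z^\beta)(\xi))\le V$. We claim that for every rational
$r\in(\inf I,b)$ there are $i$ and $\nu<2d$ such that
$T=\Tr_B(\varphi_i^\nu z^\beta)=\sum_hc_h(y-\xi)^h$ satisfies
\begin{equation}\label{ezero}
\min_{h\ge1}\,(v(c_h)+hr)\le\min(v(c_0),V).
\end{equation}

Choose $i$ with $v_r(\varphi_i)\le0$, and put
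$\psi=t^{-v_r(\varphi_i)}\varphi_i$. Then $v_r(\psi)=0$ and $v(\psi(\zeta))>0$.
The sequence $S_\nu=\Tr_B(\psi^\nu z^\beta)$ satisfies the recurrence given by
the characteristic polynomial $\chi$ of $\psi$, whose coefficients have
$v_r\ge0$. Divide it by $t^\gamma$, where $\gamma=\min_\nu v_r(S_\nu)\le V$, and
reduce. We get a nonzero sequence in $\F[Y]$, $Y=t^{-r}(y-\xi)$, that satisfies
the recurrence $\bar\chi$ of order $d$.

Suppose its first $2d$ terms are constants. They determine its minimal
recurrence by linear algebra, so that recurrence is defined over $\F$. Hence
$\bar\chi$ has a root $c\in\F$, and $v_r(\psi-c)>0$ by Lemma~\ref{lunique}. Now
$v_r(\psi)=0$ forces $c\ne0$, while $v(\psi(\zeta))>0$ forces $c=0$. So one of
the first $2d$ terms is not constant. This proves the claim, since
$T=t^{\nu v_r(\varphi_i)}S_\nu$.

There are finitely many pairs $(i,\nu)$. By continuity, one of them satisfies
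\eqref{ezero} at $r=b$. Fix it, and fix $h\ge1$ with
$\delta:=v(c_h)+hb\le\min(v(c_0),V)$. As $v_r(T)\ge-2dV$ on $I$, we have
\[
h\le(2d+1)V/\eps .
\]
The points of $B_r$ over $\xi$ are separable over $E$. The continuous
automorphisms of $\K$ over $E$ permute them, since they preserve the disc and
fix $\zeta$. Hence $c_0=T(\xi)\in E$. Let $\mathfrak m$ be the leading monomial
of $c_0$ if $v(c_0)\le V+1$, and zero otherwise. Then
$v(c_0-\mathfrak m)\ge\delta+1/N$.

Take $\tilde T$ from Lemma~\ref{llocal}, and expand $\tilde T-\mathfrak m$ at
$\xi$. Its constant term has valuation at least $\delta+1/N$, and its $h$-th
coefficient has valuation $\delta-hb$. By its Newton polygon, it has a root
$a'$ with
\[
v(a'-\xi)\ge b+\frac1{Nh}.
\]
One root gate computes $a'$. Inside $(b,b+1/(Nh))$ there is an interval $I'$ on
which $d(r)$ is constant, of length $\eps/\bigl(NV(2p^L+1)(L+1)\bigr)$. At the
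position $(a',I')$, either we are done or the rank is smaller than $d$.

So there are at most $L+1$ such moves. Each divides the width by the same
moderate number, so $1/\eps$ stays moderate. The labels used in each move are
obtained directly from the $g_j$ and $\varphi_i$ by a constant number of
applications of Lemma~\ref{lexp}, with $a$ as a variable. Hence all the labels
together form an explicit list.
\end{proof}

\section{Stable and Newton degenerations}\label{sstable}

In this section the characteristic is arbitrary. We recall the definitions from
\cite{GMQ}. A polynomial is \emph{stable} if its $\SL$-orbit is closed. The
class $\svp$ consists of $\vp$ and the stable polynomials in the $\SL$-orbit
closures of its members. A \emph{Newton degeneration} of $g$ keeps the terms on
one face of its Newton polytope. The class $\nvp$ consists of the linear
projections of the Newton degenerations of members of $\vp$.

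We use the following theorem of Kempf \cite[\S3]{Kempf}. If the orbit of $F$ is
not closed, then there is a parabolic subgroup $P$ containing the stabilizer of
$F$, such that every maximal torus of $P$ contains a one-parameter subgroup
driving $F$ to a limit outside its orbit. The way we apply it is also Kempf's;
see \cite{DM} for related examples.

\begin{lemma}\label{lstable}
Suppose $F$ is fixed by a diagonal one-parameter subgroup $\lambda$ of $\SL$
with distinct weights. Suppose also that some combination of all exponent
vectors of $F$, with strictly positive coefficients, is a multiple of
$(1,\dots,1)$. Then $F$ is stable.
\end{lemma}

\begin{proof}
Otherwise $\lambda$ lies in a maximal torus of $P$. This torus commutes with
$\lambda$, so it is diagonal. Hence a diagonal one-parameter subgroup drives $F$
out of its orbit. It gives every monomial of $F$ a nonnegative weight, and it
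gives $(1,\dots,1)$ the weight zero. So all these weights are zero, and it fixes
$F$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
One direction is the inclusion $\svp\subseteq\nvp$ of \cite{GMQ}. Conversely,
let $f\ne0$ be a Newton degeneration of $g(x_1,\dots,x_m)\in\vp$. Choose
integers $a_0,\dots,a_m$ such that $a_0+\sum_ia_ie_i\ge0$ for all exponents $e$
of $g$, with equality exactly for the exponents of $f$. Choose exponents
$e^{(0)},\dots,e^{(l)}$ of $f$, $l\le m$, that form an affine basis of the face.

For $0\le i\le m$, introduce variables $x_{i1},x_{i2},x_{i3}$ with integer
weights summing to $a_i$. Choose all these weights nonzero and with distinct
absolute values. Introduce dual variables $x_{ij}^*$ with the opposite weights.
The weights define a one-parameter subgroup $\lambda$ of $\SL$. Put
$X_i=x_{i1}x_{i2}x_{i3}$ and $X_i^*=x_{i1}^*x_{i2}^*x_{i3}^*$, and let
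\[
W=X_0^*\sum_{s=0}^l\prod_{i=1}^m(X_i^*)^{e_i^{(s)}}+\sum_{i,j}x_{ij}x_{ij}^* .
\]
Then $X_0\,g(X_1,\dots,X_m)+W$ is in $\vp$, and $\lambda$ drives it to
\[
F=X_0\,f(X_1,\dots,X_m)+W .
\]

The barycenter of the $e^{(s)}$ lies in the relative interior of the face. So it
is a strictly positive convex combination of all the exponents of $f$. Use these
coefficients on the monomials of $X_0f$, and the coefficient $1/(l+1)$ on each
monomial in the first sum of $W$. The resulting vector has equal entries at
$x_{ij}$ and $x_{ij}^*$. Positive multiples of the exponents of the
$x_{ij}x_{ij}^*$ complete it to a multiple of $(1,\dots,1)$. By
Lemma~\ref{lstable}, $F\in\svp$.

Finally, set the dual variables to $0$, set $x_{i1}=x_i$ for $i\ge1$, and set
the other variables to $1$. This projects $F$ to $f$. The last assertion of the
theorem follows because $\vp$ is closed under projections.
\end{proof}

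\begin{remark}
Lemma~\ref{lstable} also applies, with weights $\pm2^i$, to
\[
F=\sum_{i=0}^nx_ix_i^*+\sum_{i<n}\bigl(x_i^2x_{i+1}^*+(x_i^*)^2x_{i+1}\bigr).
\]
So $F$ is a stable degeneration of $F+x_0$, which is not in the orbit of $F$. A
one-parameter subgroup driving $F+x_0$ into that orbit is nontrivial and fixes
its limit. It is therefore conjugate into a maximal torus of the stabilizer of
$F$. We may take this torus to contain $\lambda$, and then it is diagonal. The
monomials of $F$ force the weights to be a nonzero integer multiple of
$(\pm2^i)$. Hence every such subgroup, including Kempf's, has degree at least
$2^n$. This answers the question at the end of \cite[\S4.1]{GMQ}. It does not
separate $\svp$ from $\vp$, since $F\in\vp$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{AHPS} S.~Agarwal, A.~Hari, A.~Pandey, and H.~Shukla. Approximate
polynomial satisfiability and integral closure membership in the counting
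hierarchy. arXiv:2610.42138, 2026.

\bibitem{AGS} R.~Andrews, A.~Garg, and \'E.~Schost. Hilbert's Nullstellensatz is
in the counting hierarchy. arXiv:2602.17904, 2026.

\bibitem{BSTW} N.~Balaji, M.~Shirmohammadi, S.~Tavenas, and J.~Worrell.
Approximate polynomial satisfiability is in the counting hierarchy.
arXiv:2610.00644, 2026.

\bibitem{BG} R.~Beigel and J.~Gill. Counting classes: thresholds, parity, mods,
and fewness. \emph{Theoret. Comput. Sci.} 103, 1992.

\bibitem{BDS} C.~S. Bhargav, P.~Dwivedi, and N.~Saxena. Learning the
coefficients: a presentable version of border complexity and applications to
circuit factoring. In \emph{STOC}, 2024.

\bibitem{BMS} M.~Blickle, M.~Musta\c{t}\u{a}, and K.~E. Smith. Discreteness and
rationality of $F$-thresholds. \emph{Michigan Math. J.} 57, 2008.

\bibitem{BK} M.~Brion and S.~Kumar. \emph{Frobenius Splitting Methods in Geometry
and Representation Theory}. Birkh\"auser, 2005.

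\bibitem{Bur00} P.~B\"urgisser. \emph{Completeness and Reduction in Algebraic
Complexity Theory}. Springer, 2000.

\bibitem{Bur04} P.~B\"urgisser. The complexity of factors of multivariate
polynomials. \emph{Found. Comput. Math.} 4, 2004.

\bibitem{DM} H.~Derksen and V.~Makam. Polystability in positive characteristic
and degree lower bounds for invariant rings. arXiv:2107.06838, 2021.

\bibitem{DL} P.~Dutta and V.~Lysikov. Recent advances in debordering methods.
arXiv:2510.13049, 2025.

\bibitem{GMQ} J.~A. Grochow, K.~D. Mulmuley, and Y.~Qiao. Boundaries of VP and
VNP. In \emph{ICALP}, 2016. Full version: arXiv:1605.02815.

\bibitem{GSS} Z.~Guo, N.~Saxena, and A.~Sinhababu. Algebraic dependencies and
PSPACE algorithms in approximative complexity over any field. \emph{Theory
Comput.} 15, 2019.

\bibitem{HS} J.~Heintz and C.-P. Schnorr. Testing polynomials which are easy to
compute. In \emph{STOC}, 1980.

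\bibitem{Kap} I.~Kaplansky. Maximal fields with valuations. \emph{Duke Math. J.}
9, 1942.

\bibitem{Katz} N.~M. Katz. Local-to-global extensions of representations of
fundamental groups. \emph{Ann. Inst. Fourier} 36, 1986.

\bibitem{Kempf} G.~R. Kempf. Instability in invariant theory. \emph{Ann. of
Math.} 108, 1978.

\bibitem{Lang} S.~Lang. \emph{Fundamentals of Diophantine Geometry}. Springer, 1983.

\bibitem{LL} T.~Lehmkuhl and T.~Lickteig. On the order of approximation in
approximative triadic decompositions of tensors. \emph{Theoret. Comput. Sci.}
66, 1989.

\bibitem{Mal} G.~Malod. The complexity of polynomials and their coefficient
functions. In \emph{CCC}, 2007.

\bibitem{Ore} O.~Ore. On a special class of polynomials. \emph{Trans. Amer. Math.
Soc.} 35, 1933.

\bibitem{Ser} J.-P. Serre. \emph{Algebraic Groups and Class Fields}. Springer, 1988.

\end{thebibliography}
\end{document}
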